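# Finite groups have many commuting conjugacy classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every finite group $G$ contains at least $\frac12(\log_2|G|)^\beta$ pairwise commuting, pairwise non-conjugate elements of the same order, where $\beta>0$ is an absolute constant. Hence $|G|$ is bounded in terms of the clique number of its commuting conjugacy class graph, and also in terms of the largest number of classes having the same element order.

## 1. Introduction

Landau showed in 1903 that only finitely many finite groups $G$ have a given number $k(G)$ of conjugacy classes. Almost logarithmic lower bounds for $k(G)$ are due to Pyber [22], Keller [17], and Baumeister, Maróti and Tong-Viet [1]. Another line of work asks where in the group the classes can be found. Héthelyi and Külshammer [14] bounded $|G|$ in terms of the number of classes of elements of prime power order. Çınarcı, Keller, Maróti and Simion [5] bounded it in terms of the largest number of classes of $p$-elements for a single prime $p$; see also [11] for simple groups. We settle two further problems of this kind which, to our knowledge, have remained open.

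The first concerns the *commuting conjugacy class graph* of Herzog, Longobardi and Maj [13]. Its vertices are the nontrivial classes, and two classes are adjacent if they have commuting representatives.

*Is $|G|$ bounded in terms of the clique number of this graph?*

Bhowal, Cameron, Nath and Sambale [2] proved this for the larger graph in which the representatives only have to generate a solvable group, and Cameron [3] asked for explicit bounds. The nilpotent version follows from [5]. For the commuting graph, the results we know of treat only very small clique numbers [13, 21]; see the survey [4].

The second is the general form of a problem of Syskin. If any two elements of $G$ of the same order are conjugate, then $|G|\le 6$ (Fitzpatrick [10], Feit and Seitz [9]). Du and Shi [6] found the groups with one more class than element orders.

*If $G$ has at most $m$ classes of elements of each order, is $|G|$ bounded in terms of $m$?*

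Both answers are positive. Let $r(G)$ be the largest number of classes of $G$ met by the generators of one cyclic subgroup. Let $a(G)$ be the largest number of nontrivial classes of $G$ met by one elementary abelian subgroup.

**Theorem A.** *There is a computable constant $\beta>0$ such that every finite group $G$ satisfies*
$$\max\{r(G),a(G)\}\ \ge\ \tfrac12(\log_2|G|)^\beta .$$
*In particular, $G$ has at least this many pairwise commuting, pairwise non-conjugate elements of the same order.*

(See 3.4 below.)

The common order can be required to be a prime power, at the cost of another logarithm. Define $r_0(G)$ like $r(G)$, using only cyclic subgroups of prime power order.

**Theorem B.** *There is a computable constant $\gamma>0$ such that every finite group $G$ with $|G|\ge4$ satisfies*
$$\max\{r_0(G),a(G)\}\ \ge\ \tfrac12(\log_2\log_2|G|)^\gamma .$$

(See 3.5 below.)

Theorem B contains the finiteness theorems of [2], [5] and [14] quoted above. Theorem A is best possible apart from the value of $\beta$, since there are arbitrarily large $p$-groups with $k(G)<(\log_2|G|)^3$ [19]. Neither invariant can be omitted: elementary abelian $2$-groups have $r(G)=1$, and cyclic $2$-groups have $a(G)=1$. For nonsolvable groups the proofs use the classification of finite simple groups.

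The method comes from Keller's proof [17] that solvable groups with trivial Frattini subgroup have polynomially many classes. There Seager's theorem [23] shows that an irreducible module either has many orbits or is acted on by a subgroup of a semilinear wreath product $\Gamma(p^f)\wr S_k$. In the second case the permutation part is controlled by the supports of vectors, as in [22], and the semilinear part supplies classes of its own. In our setting, orbits and supports are measured by $a(G)$, and the semilinear part by $r_0(G)$.

We cannot quote Seager's theorem, however. Our groups need not be solvable. Moreover $a(G)$ may increase in a quotient, so we cannot factor out the Frattini subgroup. On the modules that arise, we only control the orbits meeting the zeros of a few quadratic polynomials. The next result shows that this is enough.

**Theorem C.** *Let $m\ge2$ be an integer, let $G$ be a finite group with $r_0(G)\le m$, and let $V$ be a finite $\mathrm{GF}(p)G$-module. Suppose that the common zeros of some $m$ polynomials on $V$, of degree at most $2$ and without constant term, lie in at most $m$ orbits of $G$. Then $\dim V\le m^{C}$ for an absolute constant $C$.*

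(See 3.1 below.) The polynomials need not be $G$-invariant.

Section 2 contains auxiliary results. Theorems A, B and C are proved in Section 3, and the two problems are answered in Section 4.

*Notation.* Groups are finite, $\log$ means $\log_2$, and $\varphi$ is Euler's function. We write $F(G)$ for the Fitting subgroup, $E(G)$ for the product of the components, and $F^*(G)=F(G)E(G)$. Constants implied by $O(\cdot)$ are absolute and computable. For $m\ge2$, constant factors are absorbed in $m^{O(1)}$.

## 2. Preliminaries

A group $H$ can be generated by at most $\log|H|$ elements, so $\log|\mathrm{Aut}(H)|\le(\log|H|)^2$. Hence
$$\log|G|\le\log|H|+(\log|H|)^2\quad\text{if } H\trianglelefteq G \text{ and } C_G(H)\le H.\tag{1}$$
This applies to $H=F^*(G)$.

The number of classes met by the generators of $\langle x\rangle$ equals the index in $\mathrm{Aut}(\langle x\rangle)$ of the group induced by $N_G(\langle x\rangle)$. We use both descriptions.

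**2.1 Lemma.** *Suppose that $r_0(G)\le m$.*

*(a) If $N\trianglelefteq G$, then $r_0(G/N)\le m$.*

*(b) If $H\le G$, then $r_0(H)\le m|G:H|$.*

*(c) Let $S$ be a nonabelian composition factor of $G$, and let $x\in S$ have prime power order. Then the stabilizer of $\langle x\rangle$ in $\mathrm{Aut}(S)$ induces a subgroup of index at most $m$ in $\mathrm{Aut}(\langle x\rangle)$.*

*Proof.* An element of prime power order in $G/N$ has a preimage $x$ of prime power order, and every generator of $\langle xN\rangle$ is the image of a generator of $\langle x\rangle$. This gives (a). Part (b) follows from $|N_G(\langle x\rangle):N_H(\langle x\rangle)|\le|G:H|$. For (c), by (a) we may assume that $S$ is a direct factor of a minimal normal subgroup. If $x\neq1$, then $N_G(\langle x\rangle)$ normalizes $S$. ◇

**2.2 Lemma.** *Let $u,f,m$ be positive integers with $m\ge2$. Suppose that for every prime power $s>1$ dividing $u$ we can write $\varphi(s)=je$ with integers $j\le m$ and $e\mid f$. Then*
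$$\log u\le 4m\sqrt f\,\log(2mf)\le m^{O(1)}f^{2/3}.$$

*Proof.* As $f$ has at most $2\sqrt f$ divisors, there are at most $2m\sqrt f$ possible values of $\varphi(s)$. Each value comes from at most one prime. It also comes from at most one proper prime power $\ell^i$, because then $\ell$ is the largest prime dividing the value. So $u$ is a product of at most $4m\sqrt f$ prime powers $s$, each satisfying $s\le2\varphi(s)\le2mf$. ◇

Feit and Seitz [9] used semisimple elements to restrict the composition factors of rational groups. The next lemma is a quantitative argument of the same kind; compare also [11].

**2.3 Lemma.** *Let $r_0(G)\le m$ with $m\geq 2$, and let $S$ be a nonabelian composition factor of $G$ which is not alternating. Then $\log|S|\le m^{O(1)}$.*

*Proof.* We may assume that $S$ is of Lie type, of untwisted rank $l$, with field parameter $q=p^f$ (as in $\mathrm{PSU}_n(q)$, ${}^3D_4(q)$, ${}^2B_2(q)$). For the standard facts used below see [18, Chapters 2 and 5].

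We first show that $l\le m^{O(1)}$. We may assume that $S$ is classical, with natural module of dimension $n\ge20$. Let $\tilde S$ be the corresponding quasisimple matrix group, and put $k=\lfloor n/5\rfloor$. Then $\tilde S$ contains $\mathrm{SL}_k(p)$, acting as the sum of its natural module, possibly the dual of that module, and a trivial module of dimension greater than $n/2$. This subgroup contains no nontrivial scalar, so it embeds in $S$.

Let $x$ be an element of prime power order $s>1$ in a Singer subgroup of $\mathrm{SL}_k(p)$, which is cyclic of order $u=(p^k-1)/(p-1)$. The eigenvalues of $x$ other than $1$ have the form $\zeta^{\pm p^i}$, where $\zeta$ is an eigenvalue of order $s$. Every automorphism of $S$ comes from an automorphism $\alpha$ of $\tilde S$ composed of conjugation by a semilinear map and possibly the inverse transpose map. Thus $\alpha$ raises all eigenvalues to a common power $\pm p^i$.

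Suppose that $x^\alpha=\lambda x^j$ with $\lambda$ scalar and $j$ prime to $s$. The multiplicity of the eigenvalue $1$ forces $\lambda=1$, and hence $j\equiv\pm p^i\pmod s$ for some $i$. As $p^k\equiv1\pmod s$, the group induced on $\langle x\rangle$ by $\mathrm{Aut}(S)$ has order dividing $2k$. By 2.1(c) and 2.2,
$$k-1\le\log u\le m^{O(1)}k^{2/3}.$$
Thus $k$ and $l$ are at most $m^{O(1)}$.

Next we bound $q$, for all types. The group $S$ has a faithful representation of degree $N=O(l^2)$ in characteristic $p$, and $|\mathrm{Out}(S)|=hf$ for an integer $h=O(l)$. Also $S$ has a cyclic subgroup of order $w=(q-1)/\gcd(2,q-1)$.

Let $x$ be an element of prime power order $s>1$ in this subgroup. In the representation just mentioned, $x$ has an eigenvalue $\zeta$ of order $s$. If $x^j$ is conjugate to $x$ in $S$, then $\zeta^j$ is an eigenvalue of $x$. So $S$ induces on $\langle x\rangle$ a group of some order $b\le N$, and $\mathrm{Aut}(S)$ induces a group of order dividing $bhf$.

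By 2.1(c), we can therefore apply 2.2 to $w$, with $mNh$ in place of $m$. This gives
$$\log q\le2+\log w\le m^{O(1)}f^{2/3}\le m^{O(1)}(\log q)^{2/3}.$$
Hence $\log q\le m^{O(1)}$, and $\log|S|=O(l^2\log q)\le m^{O(1)}$. ◇

The *fully deleted permutation module* for $A_n$ over $\mathrm{GF}(p)$ is the space of vectors in $\mathrm{GF}(p)^n$ with coordinate sum $0$, modulo the constant vectors in that space.

**2.4 Theorem.** *There is an absolute constant $n_0\ge8$ with the following property. Let $L$ be quasisimple with $L/Z(L)\cong A_n$, $n\ge n_0$, and let $U$ be a nontrivial irreducible $\mathrm{GF}(p)L$-module with $\dim U<n^2/5$. Then $Z(L)$ acts trivially and $U$ is the fully deleted permutation module.*

*Proof.* Faithful irreducible modules of the double cover have dimension exponential in $n$, by Wagner [24]. By James [16, Theorem 7], for large $n$ an irreducible $S_n$-module of dimension less than $n(n-5)/2$ is, up to the sign character, trivial or the fully deleted permutation module. Every irreducible $A_n$-module occurs in an irreducible $S_n$-module of at most twice its dimension, and the assertion follows. ◇

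The following structure of primitive linear groups is well known (see, for instance, [7, Section 2.2]). We prove the crude form that we need.

**2.5 Lemma.** *Let $G\le\mathrm{GL}(V)$ be irreducible and primitive, where $V$ has dimension $d$ over $\mathrm{GF}(p)$. Let $L_1,\dots,L_t$ be the components of $G$, and put $S_i=L_i/Z(L_i)$. Then $t\le\log d$, and $G$ has a cyclic normal subgroup $A$ such that $|G:C_G(A)|$ divides $d$ and*
$$\log|G:A|\le8(\log d)^2+\sum_{i=1}^t\log|\mathrm{Aut}(S_i)|.$$

*Proof.* By Clifford's theorem, every normal subgroup of $G$ is homogeneous on $V$. So the absolutely irreducible constituents of $E=E(G)$ are Galois conjugate, and hence faithful. Each is a tensor product of nontrivial modules for the $L_i$. Thus $2^t\le d$.

Let $A$ be maximal among the abelian normal subgroups of $G$, and put $B=C_G(A)$. Then $A$ spans a field $K$ in $\mathrm{End}(V)$. Hence $A$ is cyclic, and $G/B$ embeds in the Galois group of $K$, whose order divides $d$.

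Let $P=F(B)$. By maximality, $Z(P)=A$. If $P$ had class $c\ge3$, then $A\gamma_{c-1}(P)$ would be a larger abelian normal subgroup of $G$. So $P'\le A$.

Each $x\in P$ is now an eigenvector for the conjugation action of $P$ on $\mathrm{End}_K(V)$, with character $g\mapsto[x,g]$. Different cosets of $A$ give different characters, so $|P:A|\le d^2$. Therefore
$$|B:C_B(P)|\le|\mathrm{Aut}(P/A)|\,|\mathrm{Hom}(P/A,A)|\le(d^2)^{1+2\log d}.$$
Also $E=E(B)$, and $|B:C_B(E)|\le t!\prod_i|\mathrm{Aut}(S_i)|$. Finally, $C_B(PE)=Z(F^*(B))=A$ by maximality. Multiplying these estimates gives the result. ◇

**2.6 Definition.** An *$m$-quadric* in a finite $\mathrm{GF}(p)$-space is the set of common zeros of at most $m$ polynomials of degree at most $2$ without constant term.

The whole space is an $m$-quadric. The preimage of an $m$-quadric under a linear map is again an $m$-quadric.

**2.7 Lemma.** *Let $X$ be an $m$-quadric in $V$.*

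*(a) $|X|\ge p^{\dim V-2m}$.*

*(b) If $U_1,\dots,U_k$ are subspaces of dimension greater than $2m$, then there are nonzero $u_i\in U_i$ such that $u_1+\dots+u_j\in X$ for all $j\le k$.*

*Proof.* Since $0\in X$, part (a) is Warning's second theorem [20, Theorem 6.11]. For (b), suppose that $v=u_1+\dots+u_{j-1}\in X$. Then $\{u\in U_j: v+u\in X\}$ is an $m$-quadric in $U_j$, and by (a) it contains a nonzero vector. ◇

**2.8 Theorem.** *(a) (Thompson) Every $p$-group $P$ has a characteristic subgroup $K$ such that $K/Z(K)$ is elementary abelian and $C_P(K)=Z(K)$.*

*(b) (Itô) If $p$ is odd and every element of order $p$ in $G$ is central, then $G$ has a normal $p$-complement.*

*Proof.* See [12, Theorem 5.3.11] and [15, Satz IV.5.5]. ◇

## 3. The main results

We begin with Theorem C.

**3.1 Theorem.** *Let $m\ge2$ be an integer, let $r_0(G)\le m$, and let $V$ be a finite $\mathrm{GF}(p)G$-module. Suppose that some $m$-quadric $X\subseteq V$ meets at most $m$ orbits of $G$. Then $\dim V\le m^{O(1)}$.*

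*Proof.* Put $d=\dim V$. We may assume that $d\ge2$, and by 2.1(a) that $V$ is faithful.

*Step 1: $V$ is irreducible and primitive.* By 2.7(a) we have $2^{d-2m}\le|X|\le m|G|$, so
$$d\le2m+\log m+\log|G|.\tag{2}$$
Use the notation of 2.5. On every subgroup of $A$, the group $G$ induces a group of automorphisms of order dividing $d$. So 2.2 gives
$$\log|A|\le m^{O(1)}d^{2/3}.\tag{3}$$

Let $L$ be a component with $L/Z(L)\cong A_n$. We claim that
$$n\le m^{O(1)}\sqrt d.\tag{4}$$
We may assume that $n\ge n_0$ and $d<n^2/5$. As $L$ is subnormal, $V$ is a completely reducible $L$-module. By 2.4 it has a submodule $U$ isomorphic to the fully deleted permutation module. Pull $X\cap U$ back to an $m$-quadric in the space of vectors of $\mathrm{GF}(p)^n$ with coordinate sum $0$.

Suppose that $mt(2m+2)<n/2$, and choose $mt$ disjoint sets of $2m+2$ coordinates. The vectors with sum $0$ supported on one of these sets form a space of dimension $2m+1$. By 2.7(b) we obtain vectors $v_0=0,v_1,\dots,v_{mt}$ whose images $\bar v_j\in U$ lie in $X$, and whose support sizes satisfy $s_0<s_1<\dots<s_{mt}<n/2$.

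More than half of the coordinates of $v_j$ vanish, so a permutation of the coordinates cannot change $v_j$ by a nonzero constant vector. Thus $C_L(\bar v_j)$ fixes $v_j$. It preserves the support of $v_j$ and is transitive on the remaining points. Its longest orbit on the $n$ points therefore has length $n-s_j$.

Since $\mathrm{Aut}(A_n)=S_n$, it follows that the $\bar v_j$ lie in $mt+1$ different orbits of $N_G(L)$. But $|G:N_G(L)|\le t$, so $X$ meets at most $mt$ such orbits. This contradiction shows that $n\le4mt(m+1)$. As $t\le\log d$, the claim (4) follows.

By (4) and 2.3, every $S_i$ satisfies $\log|\mathrm{Aut}(S_i)|\le m^{O(1)}\sqrt d\,\log d$. So 2.5 yields $\log|G:A|\le m^{O(1)}d^{2/3}$. Together with (2) and (3), this gives $d\le m^{O(1)}d^{2/3}$. Hence $d\le m^{O(1)}$.

*Step 2: $V$ is irreducible.* Write $V=V_1\oplus\dots\oplus V_k$, where $G$ permutes the $V_i$ transitively and $H=N_G(V_1)$ is irreducible and primitive on $V_1$. The number of nonzero components of a vector is constant on each orbit of $G$.

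If $k\ge m(2m+1)$, apply 2.7(b) to $m$ disjoint sums of $2m+1$ of the $V_i$. Including the zero vector, we get $m+1$ vectors of $X$ with different numbers of nonzero components, which is impossible. So $k<m(2m+1)$.

Now $r_0(H)\le km$ by 2.1(b), and the $m$-quadric $X\cap V_1$ meets at most $km$ orbits of $H$. Step 1 gives $\dim V_1\le(km)^{O(1)}$, and hence $d\le m^{O(1)}$.

*Step 3: the general case.* Let $0=W_0<W_1<\dots<W_l=V$ be a composition series, and choose subspaces $U_i$ with $W_i=W_{i-1}\oplus U_i$. The image of $X\cap U_i$ in $W_i/W_{i-1}$ is an $m$-quadric meeting at most $m$ orbits. By Step 2, $\dim U_i\le m^{O(1)}$.

By 2.7(a), the sum of any $2m+1$ consecutive $U_i$ contains a nonzero vector of $X$. If $l\ge m(2m+1)$, then $X$ therefore meets $m$ of the disjoint $G$-invariant sets $W_i\setminus W_{i-1}$, as well as $\{0\}$. This is impossible, so $l<m(2m+1)$, and the theorem follows. ◇

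We now apply this to normal $p$-subgroups. The use of eigenvectors in Step 2 below is familiar from the study of rational groups and their generalizations; see [8].

**3.2 Theorem.** *Let $m\ge2$ be an integer with $r_0(G)\le m$ and $a(G)\le m$. Let $p$ be a prime with $O_p(G)\ne1$. Then*
$$\log|O_p(G)|\le m^{O(1)}.$$
*If also $r(G)\le m$, then $p\le m^{O(1)}$.*

*Proof.* Choose $K\le O_p(G)$ as in 2.8(a), and put $Z=Z(K)$ and $\Omega=\{x\in Z:x^p=1\}$. These are nontrivial normal subgroups of $G$. Let $Z$ have rank $z$ and exponent $p^e$. We bound $z$, $p$, $e$ and $\dim K/Z$ in turn.

*Step 1: the rank.* The group $G$ has at most $m+1$ orbits on $\Omega$. By 3.1, with $X=V=\Omega$, we get $z\le m^{O(1)}$.

*Step 2: the prime.* Let $1\ne v\in\Omega$. Then $N_G(\langle v\rangle)$ induces on $\langle v\rangle$ a cyclic group of order $u\ge(p-1)/m$. For each divisor $s$ of $u$, choose $y\in G$ acting on $\langle v\rangle$ as a scalar of order $s$. All $\varphi(s)$ scalars of order $s$ then occur as eigenvalues on $\Omega$ of generators of $\langle y\rangle$. One conjugacy class of $G$ accounts for at most $z$ eigenvalues.

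If $s$ is a prime power, we can choose $y$ of prime power order, and so $\varphi(s)\le mz$. By 2.2 with $f=1$, we get $\log u\le m^{O(1)}$. Hence $\log p\le m^{O(1)}$.

If $r(G)\le m$, the same argument applies to $s=u$. Then $u\le2\varphi(u)^2\le2(mz)^2$, so $p\le m^{O(1)}$. This proves the last assertion.

*Step 3: the exponent.* Put $b=2+\lfloor\log m\rfloor$. Modulo any power of $p$, the units congruent to $1$ modulo $p^2$ form a cyclic $p$-group. Its $p^i$-th powers are the units congruent to $1$ modulo $p^{2+i}$. So a subgroup of index at most $m$ in the unit group contains all units congruent to $1$ modulo $p^b$. Consequently,
$$\text{every $p$-element $g\in G$ is conjugate to $g^\mu$ whenever }\mu\equiv1\pmod{p^b}.\tag{5}$$

Let $x\in Z$ have order $p^e$, and put $\lambda=1+p^b$. By (5) there is $y\in G$ with $x^y=x^\lambda$. This automorphism of $\langle x\rangle$ has $p$-power order, so we may take $y$ to be a $p$-element.

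As $Z$ is generated by $z$ elements, the Cayley–Hamilton theorem gives a monic polynomial $h\in\mathbb Z[T]$ of degree $z$ with $h(y)=0$ in $\mathrm{End}(Z)$. Every conjugate of $y$ satisfies the same equation. By (5), this includes $y^{1+ip^b}$ for $0\le i\le z$. Applying these equations to $x$, we find
$$h(\lambda_i)\equiv0\pmod{p^e},\qquad\text{where }\lambda_i=\lambda^{1+ip^b}\quad(0\le i\le z).$$

Regard these congruences as a linear system in the coefficients of $h$, and multiply by the adjugate of its Vandermonde matrix. Since $h$ is monic, $p^e$ divides $\prod_{i<j}(\lambda_j-\lambda_i)$. Now
$$\lambda_j-\lambda_i=\lambda_i\big(\lambda^{(j-i)p^b}-1\big)$$
has $p$-adic valuation $2b+v_p(j-i)$, because $b\ge2$. Therefore $e\le z^2(2b+\log z)\le m^{O(1)}$.

*Step 4: the module $V=K/Z$.* For $x,y\in K$ we have $[x,y]^p=[x^p,y]=1$, so $K'\le\Omega$. Let $Y$ be a maximal set of elements of order $p$ in $K$ which commute pairwise and are pairwise non-conjugate in $G$. Then $|Y|\le a(G)\le m$. Put
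$$X=\{xZ\in V:\ x^p\in Z^p\text{ and }[x,y]=1\text{ for all }y\in Y\}.$$

For each $y\in Y$, the map $xZ\mapsto[x,y]$ from $V$ to $\Omega$ is linear. The map $xZ\mapsto x^pZ^p$ from $V$ to $Z/Z^p$ is well defined. The identity
$$(xx')^p=x^p\,x'^p\,[x',x]^{p(p-1)/2}$$
shows that it is linear for odd $p$, and of degree at most $2$ for $p=2$. Both $\Omega$ and $Z/Z^p$ have dimension $z$. Hence $X$ is an $(m+1)z$-quadric.

Let $xZ$ be a nonzero element of $X$. Then $x^p=w^p$ for some $w\in Z$, and $xw^{-1}$ is an element of order $p$ which centralizes $Y$. By the maximality of $Y$, it is conjugate in $G$ to a member of $Y$. Thus $X$ meets at most $m+1$ orbits of $G$. Applying 3.1 with $(m+1)z$ in place of $m$, we obtain $\dim V\le m^{O(1)}$.

Altogether, $\log|K|\le(ze+\dim V)\log p\le m^{O(1)}$. Now apply (1) to $K\trianglelefteq O_p(G)$. ◇

**3.3 Lemma.** *Let $m\ge2$ be an integer with $r_0(G)\le m$ and $a(G)\le m$. Then $\log|E(G)|\le m^{O(1)}$.*

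*Proof.* Let $L_1,\dots,L_t$ be the components of $G$, and put $S_i=L_i/Z(L_i)$. Every nonabelian simple group has order divisible by $3$ or $5$. As $L_i$ is perfect, 2.8(b) shows that it has a noncentral element $x_i$ of order $3$ or $5$.

We may assume that $x_1,\dots,x_k$ have the same order, where $k\ge t/2$. They generate an elementary abelian group. The image of $x_1\cdots x_j$ in $S_1\times\dots\times S_t$ has exactly $j$ nontrivial coordinates, so these $k$ products are pairwise non-conjugate. Thus $t\le2m$.

Suppose that $S_i\cong A_n$ with $n\ge8$. Then $|Z(L_i)|\le2$, so the group generated by $\lfloor n/3\rfloor$ disjoint $3$-cycles lifts to an elementary abelian subgroup of $L_i$. An element of $G$ conjugating a noncentral element of $L_i$ into $L_i$ normalizes $L_i$, and so preserves cycle types. Hence $\lfloor n/3\rfloor\le m$.

Together with 2.3, this gives $\log|S_i|\le m^{O(1)}$ for all $i$. The known Schur multipliers give $|L_i|\le|S_i|^2$, and the result follows. ◇

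**3.4 Corollary.** *There is a computable $\beta>0$ such that $\max\{r(G),a(G)\}\ge\frac12(\log|G|)^\beta$ for every group $G$.*

*Proof.* Put $m=\max\{2,r(G),a(G)\}$. By 3.2, at most $m^{O(1)}$ primes divide $|F(G)|$, and $\log|O_p(G)|\le m^{O(1)}$ for each of them. With 3.3 we get $\log|F^*(G)|\le m^{O(1)}$. By (1), $\log|G|\le m^{1/\beta}$ for a suitable $\beta>0$. Finally, $m\le2\max\{r(G),a(G)\}$. ◇

**3.5 Corollary.** *There is a computable $\gamma>0$ such that $\max\{r_0(G),a(G)\}\ge\frac12(\log\log|G|)^\gamma$ whenever $|G|\ge4$.*

*Proof.* Put $m=\max\{2,r_0(G),a(G)\}$. By 3.2, every prime dividing $|F(G)|$ is at most $2^{m^{O(1)}}$. So 3.2 and 3.3 give $\log|F^*(G)|\le2^{m^{O(1)}}$. By (1), $\log\log|G|\le m^{O(1)}$, and we conclude as before. ◇

## 4. Applications

Let $\beta$ and $\gamma$ be as in 3.4 and 3.5. The first corollary answers the first question of the introduction. It also supplies a bound in the theorem of [2].

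**4.1 Corollary.** *The commuting conjugacy class graph of a group $G\ne1$ has a clique of size at least $\frac12(\log|G|)^\beta$. The same holds for the nilpotent and solvable conjugacy class graphs. In each case, only finitely many groups have a given clique number.*

*Proof.* The nontrivial classes meeting an abelian subgroup form a clique in all three graphs. Apply 3.4. ◇

The next corollary answers the second question. Part (c) shows that the classification begun in [6] gives a finite list at every stage.

**4.2 Corollary.** *(a) If $G$ has at most $m$ classes of elements of each order, then $\log|G|\le(2m)^{1/\beta}$.*

*(b) If $|G|\ge4$ and $G$ has at most $m$ classes of elements of each prime power order, then $\log\log|G|\le(2m)^{1/\gamma}$.*

*(c) If $k(G)$ exceeds the number of element orders of $G$ by $j$, then $\log|G|\le(2j+2)^{1/\beta}$.*

*Proof.* In (a) we have $r(G),a(G)\le m$, and in (b) we have $r_0(G),a(G)\le m$. So 3.4 and 3.5 apply. In (c), the hypothesis of (a) holds with $m=j+1$. ◇

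For rational groups, elements of prime order suffice.

**4.3 Corollary.** *Suppose that all characters of $G$ are rational valued and that $\log|G|>2^{1/\beta}$. Then some elementary abelian subgroup meets at least $\frac12(\log|G|)^\beta$ nontrivial classes of $G$.*

*Proof.* Here $r(G)=1<\frac12(\log|G|)^\beta$, so the bound in 3.4 holds for $a(G)$. ◇

We close with an example showing why Theorem B is stated with a second logarithm. Let $N$ be the least common multiple of $1,\dots,y$, and let $\mathcal P$ be the set of primes $p>y$ with $p-1\mid N$. Form
$$G=\Big(\prod_{p\in\mathcal P}C_p\Big)\rtimes C_N,$$
where $C_N$ induces the full automorphism group on each $C_p$. For $p\in\mathcal P$, the nontrivial $p$-elements form a single class. Every other Sylow subgroup has order at most $y$. Thus $r_0(G),a(G)\le y$, while $\log|G|\ge|\mathcal P|$.

Replacing $\log\log|G|$ by $\log|G|$ in Theorem B would therefore force $|\mathcal P|\le y^{O(1)}$. This is expected to be false, but we do not prove that, and we do not claim that Theorem B is optimal.
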